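# A short proof of the Lei–Masmoudi–Zhou criterion for the two-dimensional Oldroyd-B model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Masmoudi and Zhou proved that a smooth solution of the planar Oldroyd-B system stays regular as long as its stress lies in $L^1_t\mathrm{BMO}\cap L^\infty_tL^1$. We prove this using only the heat kernel, elementary interpolation and Gronwall's lemma. There is no frequency decomposition, commutator estimate or smallness argument. The Chemin–Masmoudi estimate for the Navier–Stokes equations, on which the original proof rests, is replaced by one application of Young's inequality. The proof also gives an explicit bound.

## 1. Introduction

On $\mathbb R^2$ consider

$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v+\nabla p=\Delta v+\nabla\cdot\tau,\qquad \nabla\cdot v=0,\\
&\partial_t\tau+v\cdot\nabla\tau=R:=\nabla v\,\tau+\tau(\nabla v)^t+D(v),
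\end{aligned}\tag{1}
$$

where $\tau$ is the symmetric stress tensor and $D(v)=\frac12(\nabla v+(\nabla v)^t)$. We write $\|\cdot\|_q$ for the $L^q$ norm, and

$$
[f]_\beta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\beta}\quad(0<\beta\le1),\qquad
\|f\|_{\rm BMO}=\sup_B\frac1{|B|}\int_B|f-f_B|,
$$

where $f_B$ is the mean of $f$ on the disc $B$. Thus $\|v\|_{\dot C^{1+\alpha}}=[\nabla v]_\alpha$ and $\|\tau\|_{\dot C^\alpha}=[\tau]_\alpha$. As in [LMZ], a local smooth solution on $[0,T)$ is understood to remain bounded, on each $[0,T']$ with $T'<T$, in the spaces prescribed for its data.

**Theorem.** *Let $0<\alpha<1$ and $0<T<\infty$. Let $(v,\tau)$ be a local smooth solution of (1) on $[0,T)$ with $v_0\in L^2\cap\dot C^{1+\alpha}$ and $\tau_0\in L^1\cap\dot C^\alpha$. Assume that*

$$
\int_0^T\|\tau\|_{\rm BMO}\,dt<\infty,\qquad \sup_{t<T}\|\tau(t)\|_1<\infty. \tag{2}
$$

*Then, for $0\le t\le T$,*

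$$
[\nabla v(t)]_\alpha+[\tau(t)]_\alpha\le\exp\Big(C\exp\Big(C\int_0^t\|\tau\|_{\rm BMO}\,ds\Big)\Big), \tag{3}
$$

*where $C$ depends only on $\alpha$, $T$, the stated norms of the data, and $\sup_{t<T}\|\tau(t)\|_1$.*

The finiteness of the left side of (3) is Theorem 1.1 of [LMZ].

### Earlier work

Chemin and Masmoudi [CM] proved regularity under the condition $\tau\in L^1_tL^\infty\cap L^2_tL^2$, using the losing estimates of Bahouri and Chemin [BC]. Lei, Masmoudi and Zhou [LMZ] removed the losing estimates and obtained (2). Theirs is the simplest earlier proof that I know. It uses:

1. the Chemin–Masmoudi bound for $\sup_j\int\|\Delta_j\nabla v\|_\infty\,dt$, where the $\Delta_j$ are the Littlewood–Paley blocks, proved with Bony's decomposition;
2. frequency-localized energy estimates, to make this quantity small on an interval $[t_\star,T)$;
3. Hölder estimates, proved with a second Bony decomposition and commutator bounds;
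4. two logarithmic inequalities, which close the argument because of the smallness in item 2.

Their final constant depends on the solution on $[0,t_\star]$.

For related models, Constantin, Fefferman, Titi and Zarnescu [CFTZ] bound $\int\|\nabla v\|_\infty\,dt$ logarithmically, again applying Bony's decomposition to $v\otimes v$. Constantin and Seregin [CS] work with the heat kernel and obtain double exponential bounds, but they need a bounded stress and a De Giorgi-type bound on $v$. Kupferman, Mangoubi and Titi [KMT] treat creeping flow, where $v\otimes v$ is absent. The recent criterion of Peng [Pe] assumes $\nabla v\in L^1_tB^0_{\infty,1}$ instead of a condition on the stress.

### What is new

The new ingredient is inequality (13) below. It says that the total contribution of $(v\otimes v)(s)$ to $\int\|\nabla v\|_\infty\,dt$, over all later times, is at most

$$
\tfrac12\|\nabla v(s)\|_\infty+C\|v(s)\|_4^4 .
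$$

The first term is absorbed, and the second is integrable by the energy law. This makes items 1 and 2 unnecessary and yields the explicit bound (3). Items 3 and 4 reduce to one kernel estimate and a comparison of two particle paths.

The other ideas are known. The logarithmic Gronwall scheme is that of Beale, Kato and Majda [BKM], and its BMO form is due to Kozono and Taniuchi [KT]. Integrating in time before summing over scales comes from [CM, CFTZ]. Splitting the Duhamel integral appears in [CS], and Gronwall's lemma is applied to a power of the norm in [CS, LMZ]. Hölder estimates along particle paths are classical; see [CSu] for Oldroyd-B.

Sections 2 and 3 contain the whole proof. Section 4 gives variants and is not needed for it.

## 2. Elementary estimates

We use Ladyzhenskaya's inequality $\|f\|_4^4\le C\|f\|_2^2\|\nabla f\|_2^2$, and

$$
\|f\|_\infty\le C\|f\|_2^{1/2}[f]_1^{1/2},\qquad
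\|\nabla f\|_\infty^{1+\alpha/2}\le C\|f\|_2^{\alpha/2}[\nabla f]_\alpha. \tag{4}
$$

To obtain (4), write $f=e^{r\Delta}f+(f-e^{r\Delta}f)$. This gives $\|f\|_\infty\le C(r^{-1/2}\|f\|_2+r^{1/2}[f]_1)$ and $\|\nabla f\|_\infty\le C(r^{-1}\|f\|_2+r^{\alpha/2}[\nabla f]_\alpha)$. Then optimize in $r$.

For a function $k$ on $\mathbb R^2$ and $r>0$, put $k_r(x)=r^{-2}k(x/\sqrt r)$.

**Lemma.** *If $|k(x)|\le C(1+|x|)^{-4}$ and $\int k=0$, then for $0<\beta\le1$,*

$$
\|k_r*f\|_\infty\le C\min\big\{r^{-3/2}\|f\|_2,\ \ r^{\beta/2-1}[f]_\beta,\ \ r^{-1}\|f\|_{\rm BMO}\big\}. \tag{5}
$$

*Proof.* For every constant $a$,

$$
k_r*f(x)=\frac1r\int k(y)\big(f(x-\sqrt r\,y)-a\big)\,dy .
$$

For the first bound take $a=0$ and use Cauchy–Schwarz. For the second take $a=f(x)$. For the third let $B_j=B(x,2^j\sqrt r)$ and take $a=f_{B_0}$. Since $|f_{B_{j+1}}-f_{B_j}|\le4\|f\|_{\rm BMO}$, the mean of $|f-a|$ on $B_j$ is at most $(1+4j)\|f\|_{\rm BMO}$. The integral is therefore bounded by $C\sum_{j\ge0}4^{-j}(1+4j)\|f\|_{\rm BMO}$. ∎

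Let $G(s)$ be the heat kernel at time $s$, and let $\mathbb P=I-\nabla\Delta^{-1}\operatorname{div}$ be the Leray projector. By scaling, $\Delta e^{r\Delta}$ has kernel $(\Delta G(1))_r$, and $\nabla e^{r\Delta}\mathbb P\operatorname{div}$ has a kernel of the form $K_r$. Since $-\Delta^{-1}e^{\Delta}=\int_1^\infty e^{s\Delta}ds$, the entries of $K$ are

$$
\delta_{il}\,\partial_j\partial_nG(1)+\int_1^\infty\partial_i\partial_j\partial_l\partial_nG(s)\,ds .
$$

Derivatives of $G(s)$ have mean zero and satisfy $|\nabla^NG(s)(x)|\le C_N(s+|x|^2)^{-1-N/2}$. So the Lemma applies to $\Delta G(1)$, $K$ and $\nabla K$.

Since $\nabla(K_r)=r^{-1/2}(\nabla K)_r$, it follows that for $|x-y|=h$,

$$
|K_r*f(x)-K_r*f(y)|\le C\min\{1,h/\sqrt r\}\;r^{\beta/2-1}[f]_\beta. \tag{6}
$$

Next define

$$
\Phi(f)=\int_0^T\big(\|K_r*f\|_\infty+\|\Delta e^{r\Delta}f\|_\infty\big)\,dr .
$$

Then

$$
\Phi(f)\le C\|f\|_2^{1/2}[f]_1^{1/2}, \tag{7}
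$$

$$
\Phi(f)\le C+C\|f\|_{\rm BMO}\log(e+[f]_\alpha). \tag{8}
$$

Both follow from (5) by splitting the integral at $r=\delta$.

- For (7), use $r^{-1/2}[f]_1$ below $\delta$ and $r^{-3/2}\|f\|_2$ above it, with $\delta=\|f\|_2/[f]_1$.
- For (8), use $r^{\alpha/2-1}[f]_\alpha$ below $\delta$ and $r^{-1}\|f\|_{\rm BMO}$ above it, with $\delta=T(e+[f]_\alpha)^{-2/\alpha}$.

## 3. Proof of the Theorem

From now on $C$ depends only on the quantities listed in the Theorem. For $t<T$ put

$$
g=v\otimes v,\qquad L=\|\nabla v\|_\infty,\qquad w=1+L+\|\tau\|_\infty,\qquad M=e+[\nabla v]_\alpha+[\tau]_\alpha .
$$

On each $[0,T']$ with $T'<T$, the functions $w$ and $M$ are bounded, and $\tau$ and $g$ are bounded in $L^1\cap L^\infty\subset L^2$. The $L^2$ theory of the heat equation therefore applies to $\partial_tv-\Delta v=\mathbb P\operatorname{div}(\tau-g)$. It gives $\nabla v\in L^2(0,T';L^2)$, the energy identity, and Duhamel's formula

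$$
\nabla v(t)=e^{t\Delta}\nabla v_0+\int_0^tK_{t-s}*(\tau-g)(s)\,ds. \tag{9}
$$

The integral converges in $L^\infty$ by (5).

### Step 1. Energy

The trace of the stress equation is $(\partial_t+v\cdot\nabla)\operatorname{tr}\tau=2\,\tau:\nabla v$, and the flow of $v$ preserves area. Hence

$$
\frac d{dt}\|v\|_2^2+2\|\nabla v\|_2^2=-2\int\tau:\nabla v\,dx=-\frac d{dt}\int\operatorname{tr}\tau\,dx .
$$

Integrate in time, and use $\|\tau\|_1\le C$ and Ladyzhenskaya's inequality:

$$
\sup_{t<T}\|v\|_2\le C,\qquad \int_0^T\|g\|_2^2\,dt=\int_0^T\|v\|_4^4\,dt\le C. \tag{10}
$$

By (4) we now have $\|v\|_\infty\le CL^{1/2}$, and so

$$
[g]_1\le2\|v\|_\infty L\le CL^{3/2},\qquad L^{1+\alpha/2}\le CM. \tag{11}
$$

### Step 2. The sup norms

Take the sup norm in (9), integrate in time, and exchange the two time integrals:

$$
\int_0^tL\,ds\le TL(0)+\int_0^t\big(\Phi(\tau)+\Phi(g)\big)\,ds. \tag{12}
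$$

By (7), (11) and Young's inequality,

$$
\boxed{\ \Phi(g)\le C\|g\|_2^{1/2}L^{3/4}\le\tfrac12L+C\|g\|_2^2\ } \tag{13}
$$

Absorbing $\frac12\int_0^tL\,ds$ in (12) and using (10), we get $\int_0^tL\,ds\le C+2\int_0^t\Phi(\tau)\,ds$.

Also $\tau=e^{T\Delta}\tau-\int_0^T\Delta e^{r\Delta}\tau\,dr$, so $\|\tau\|_\infty\le C\|\tau\|_1+\Phi(\tau)$. Together with (8), this gives

$$
\int_0^tw\,ds\le C+3\int_0^t\Phi(\tau)\,ds\le C+C\int_0^t\|\tau\|_{\rm BMO}\log M\,ds. \tag{14}
$$

### Step 3. The Hölder norms

Let $m=2/(1-\alpha)$. Its conjugate exponent is $m'=2/(1+\alpha)\in(1,2)$.

*The stress.* For two distinct particle paths $X(t)$, $Y(t)$ of $v$, put

$$
z(t)=\frac{\tau(t,X(t))-\tau(t,Y(t))}{|X(t)-Y(t)|^\alpha}.
$$

We have $|z|\le M$ and $|X'-Y'|\le L|X-Y|$. The product rule gives $[R]_\alpha\le CwM$. Therefore

$$
|z'|\le[R]_\alpha+\alpha L|z|\le CwM,\qquad\text{so}\qquad (|z|^m)'\le CwM^m .
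$$

The flow is a bijection at each time. Integrating and taking the supremum over pairs of paths gives

$$
\sup_{s\le t}\,[\tau(s)]_\alpha^m\le[\tau_0]_\alpha^m+C\int_0^twM^m\,ds. \tag{15}
$$

*The velocity.* In (9), apply (6) to $\tau$ with $\beta=\alpha$ and to $g$ with $\beta=1$. The substitution $r=h^2\rho$ shows that

$$
\int_0^\infty\min\{1,h/\sqrt r\}\,r^{\alpha/2-1}\,dr=Ch^\alpha,\qquad
\big\|\min\{1,h/\sqrt r\}\,r^{-1/2}\big\|_{L^{m'}(dr)}=Ch^{\alpha}.
$$

These integrals converge because $0<\alpha<1$ and $1<m'<2$. Hölder's inequality in time then yields

$$
[\nabla v(t)]_\alpha\le[\nabla v_0]_\alpha+C\sup_{s\le t}\,[\tau(s)]_\alpha+C\Big(\int_0^t[g]_1^m\,ds\Big)^{1/m}. \tag{16}
$$

Since $\frac32=\frac1m+(1+\frac\alpha2)$, the two bounds in (11) give

$$
[g]_1^m\le CLM^m. \tag{17}
$$

Combining (15)–(17), we find $M(t)^m\le C+C\int_0^twM^m\,ds$. By Gronwall's lemma,

$$
\log M(t)\le C+C\int_0^tw\,ds. \tag{18}
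$$

### Conclusion

By (14) and (18),

$$
\log M(t)\le C+C\int_0^t\|\tau\|_{\rm BMO}\log M\,ds .
$$

Gronwall's lemma gives (3) for $t<T$.

In particular $v$, $\nabla v$ and $\tau$ are uniformly bounded. By (1), $\partial_tv$ is then bounded in $H^{-2}$ and $\partial_t\tau$ in $W^{-1,\infty}$. Hence $(v,\tau)$ has a limit as $t\uparrow T$, and by the Arzelà–Ascoli theorem this limit also satisfies (3). ∎

## 4. Variants

The same proof gives the following variants, which are indicated in [LMZ].

**(a) The condition $\tau\in L^2_tL^2$, and general coefficients.** The bound on $\|\tau\|_1$ entered the estimates only through (10) and through $\int_0^T\|e^{T\Delta}\tau\|_\infty\,dt$. Both are also controlled if $\tau\in L^2(0,T;L^2)$, because

$$
\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le\|\tau\|_2^2,\qquad \|e^{T\Delta}\tau\|_\infty\le C\|\tau\|_2 .
$$

So this condition can replace the second condition in (2). The only structural property of $R$ then needed for the estimates is $[R]_\alpha\le CwM$. This holds for every Oldroyd-B law, and symmetry of $\tau$ plays no role.

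Moreover, (2) itself implies $\tau\in L^2_tL^2$, by the classical inequality $\|f\|_2^2\le C\|f\|_1\|f\|_{\rm BMO}$. To prove it, take the Calderón–Zygmund decomposition of $f$ at height $\lambda=\|f\|_{\rm BMO}$. Its squares $Q$ have total area at most $\|f\|_1/\lambda$, and $|f|\le\lambda$ almost everywhere outside them. On each square $|f_Q|\le4\lambda$, so the John–Nirenberg inequality gives $\int_Q|f|^2\le C\lambda^2|Q|$. Summing proves the inequality.

Thus (2) prevents blowup for all Oldroyd-B coefficients with positive viscosity, and also for nonsymmetric $\tau$.

**(b) Besov and Planchon-type conditions** (compare [Pl]). There is $\varepsilon(\alpha)>0$ such that $M$ stays bounded if the first condition in (2) is replaced by

$$
\eta:=\sup_{j\in\mathbb Z}\int_{t_0}^T\|\Delta_j\tau\|_\infty\,dt\le\varepsilon(\alpha)\quad\text{for some }t_0<T .
$$

This covers $\tau\in L^1_t\dot B^0_{\infty,\infty}$.

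To prove it, translate time so that $t_0=0$. Put $M^*(t)=\sup_{s\le t}M(s)$, and write $c$ for constants depending only on $\alpha$. For $k=K$ or $k=\Delta G(1)$, the Lemma and Bernstein's inequalities give

$$
r\|k_r*\Delta_jf\|_\infty\le c\min\{2^j\sqrt r,\,(2^j\sqrt r)^{-1}\}\,\|\Delta_jf\|_\infty .
$$

Integrating in time and summing over $j$ gives $\int_0^t\|k_r*\tau\|_\infty\,ds\le c\eta/r$. Use this for $r>TM^*(t)^{-2/\alpha}$, and the Hölder bound in (5) for smaller $r$. The first inequality in (14) becomes

$$
\int_0^tw\,ds\le C+c\eta\log M^*(t).
$$

In Step 3, the only coefficient that depends on more than $\alpha$ is the one in (17). We sharpen that estimate. Since $\|v\|_\infty^\alpha L\le CL^{1+\alpha/2}\le CM$, we have $[g]_1\le C\|v\|_\infty^{1-\alpha}M$. By (4), (11) and Young's inequality,

$$
[g]_1^m\le C\|g\|_\infty M^m\le C\|g\|_2^{1/2}L^{3/4}M^m\le\big(L+C\|g\|_2^2\big)M^m .
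$$

With (10), Step 3 now gives

$$
\log M^*(t)\le C+c\int_0^tw\,ds\le C+c\eta\log M^*(t).
$$

This bounds $M^*$ once $c\eta\le\frac12$.

## References

[BC] H. Bahouri, J.-Y. Chemin, Équations de transport relatives à des champs de vecteurs non-lipschitziens et mécanique des fluides, *Arch. Rational Mech. Anal.* 127 (1994), 159–181.

[BKM] J. T. Beale, T. Kato, A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, *Comm. Math. Phys.* 94 (1984), 61–66.

[CM] J.-Y. Chemin, N. Masmoudi, About lifespan of regular solutions of equations related to viscoelastic fluids, *SIAM J. Math. Anal.* 33 (2001), 84–112.

[CFTZ] P. Constantin, C. Fefferman, E. S. Titi, A. Zarnescu, Regularity of coupled two-dimensional nonlinear Fokker–Planck and Navier–Stokes systems, *Comm. Math. Phys.* 270 (2007), 789–811.

[CS] P. Constantin, G. Seregin, Global regularity of solutions of coupled Navier–Stokes equations and nonlinear Fokker Planck equations, arXiv:0901.4462.

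[CSu] P. Constantin, W. Sun, Remarks on Oldroyd-B and related complex fluids models, arXiv:1009.0249.

[KT] H. Kozono, Y. Taniuchi, Limiting case of the Sobolev inequality in BMO, with application to the Euler equations, *Comm. Math. Phys.* 214 (2000), 191–200.

[KMT] R. Kupferman, C. Mangoubi, E. S. Titi, A Beale–Kato–Majda breakdown criterion for an Oldroyd-B fluid in the creeping flow regime, *Commun. Math. Sci.* 6 (2008), 235–256.

[LMZ] Z. Lei, N. Masmoudi, Y. Zhou, Remarks on the blowup criteria for Oldroyd models, *J. Differential Equations* 248 (2010), 328–341; arXiv:0907.2745.

[Pe] S. Peng, Pressure quotients and endpoint velocity-clock criteria for non-diffusive viscoelastic flows, arXiv:2606.25258.

[Pl] F. Planchon, An extension of the Beale–Kato–Majda criterion for the Euler equations, *Comm. Math. Phys.* 232 (2003), 319–326.
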